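\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sort}{\mathcal{S}}
\newcommand{\id}{\mathit{id}}
\newcommand{\tape}[1]{\overline{#1}}
\newcommand{\diag}{{\lhd}}
\newcommand{\codiag}{{\rhd}}

\title{Freeness of Tape Diagrams, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
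Bonchi, Di Giorgio and Santamaria proved that tape diagrams form the free sesquistrict rig category with finite biproducts on a monoidal signature. Their proof rests on seventeen laws for inductively defined whiskerings. We give a short proof that needs none of these laws. A single extension lemma, obtained by currying, constructs the tensor of tapes, makes it strictly associative, and shows that interpretations preserve it.
\end{abstract}

\section{Introduction}

A diagrammatic language is sound and complete for a class of categories when its diagrams are the arrows of a free category in that class. For string diagrams and symmetric monoidal categories this is the theorem of Joyal and Street~\cite{JS}. Many categories of interest, such as those of relations and of linear maps, carry two monoidal products: a biproduct $\oplus$, and a tensor $\otimes$ that distributes over it. \emph{Tape diagrams} were introduced by Bonchi, Di Giorgio and Santamaria~\cite{BDS} as a language for these \emph{finite biproduct (fb) rig categories}.

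The category $\bT_\Sigma$ of tapes is obtained by freely adding biproducts to the category $\bC_\Sigma$ of string diagrams over a signature $\Sigma$. The main theorem of~\cite{BDS}, Theorem~5.11 there, is the following.
\begin{quote}
\emph{$\bT_\Sigma$ is freely generated by $\Sigma$ as a sesquistrict fb rig category.}
\end{quote}
The difficulty is that the syntax of tapes has no tensor. One must define $\otimes$, prove the rig axioms, and prove that interpretations preserve the result, all with equalities rather than isomorphisms. In~\cite{BDS} the distributors, the symmetries and the left and right whiskerings are defined recursively. The rig axioms are then derived from eight identities for distributors and symmetries, three auxiliary lemmas and seventeen laws of whiskering. Freeness takes four further inductions.

In this paper we prove the same theorem by using the universal property of $\bT_\Sigma$ with a \emph{functor category} as its target. This shows that every functor on $\bC_\Sigma^n$ with values in an fb category has exactly one extension to $\bT_\Sigma^n$ that expands sums from left to right (Lemma~\ref{lem:lex}). Existence for $n=2$ gives $\otimes$, already a bifunctor. Uniqueness for $n=1$ and $n=3$ gives the unit and associativity laws, and uniqueness for $n=2$ shows that interpretations preserve $\otimes$. The laws for symmetries and distributors are then checked on coproduct injections.

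We use no normal form for tapes and no coherence or strictification theorem for rig categories. The generators of tapes are inspected only to see that they present a free biproduct category, a step that does not involve $\otimes$. The only results we quote are the freeness of $\bC_\Sigma$ and Fox's theorem.

\paragraph{Structure of the paper.}
Section~\ref{sec:example} explains the idea on objects. Sections~\ref{sec:monoidal} and~\ref{sec:rig} fix the definitions and give a criterion for recognising rig categories. Section~\ref{sec:tapes} constructs the rig structure of tapes (Theorem~\ref{thm:rig}), checks that it is the structure defined in~\cite{BDS} (Proposition~\ref{prop:same}), and proves freeness (Theorem~\ref{thm:free}). Earlier work, including the sources of our techniques, is discussed in Section~\ref{sec:conclusion}.

\section{Leading example: multiplying polynomials}\label{sec:example}

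To multiply ordinary polynomials, one multiplies monomials and extends bilinearly. Associativity then needs no calculation, since $(PQ)R$ and $P(QR)$ are trilinear and agree on monomials.

The objects of $\bT_\Sigma$ are polynomials whose sum is not commutative. As observed in~\cite{BDS}, their product cannot be bilinear, because $(A\oplus B)(C\oplus D)$ would equal both
\[
AC\oplus AD\oplus BC\oplus BD
\qquad\text{and}\qquad
AC\oplus BC\oplus AD\oplus BD .
\]
We therefore ask for less: a map should preserve sums in a variable \emph{whenever all the variables to its left are monomials}. A map on tuples of monomials still has exactly one such extension, and for multiplication this is the first of the two expansions above. Both $(PQ)R$ and $P(QR)$ satisfy the weaker condition, so the proof of associativity survives. Section~\ref{sec:tapes} repeats this argument with functors in place of maps.

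\section{String diagrams and monoidal categories}\label{sec:monoidal}

\begin{notation}
Composition $f;g$ is in diagrammatic order. An object may stand for its identity arrow, and $XY$ abbreviates the object $X\otimes Y$.
\end{notation}

A \emph{strict symmetric monoidal (ssm) category} is a strict monoidal category $(\bC,\otimes,1)$ with a natural family $\sigma_{X,Y}\colon XY\to YX$ such that
\begin{equation}\label{eq:ssm}
\sigma_{X,Y};\sigma_{Y,X}=\id,\qquad
\sigma_{X,1}=\id,\qquad
\sigma_{XY,Z}=(X\otimes\sigma_{Y,Z});(\sigma_{X,Z}\otimes Y).
\end{equation}
An \emph{ssm functor} preserves $\otimes$, $1$ and $\sigma$ strictly.

A \emph{monoidal signature} $(\sort,\Sigma)$ consists of a set $\sort$ of sorts and a set $\Sigma$ of generators $s\colon U\to V$, where $U,V\in\sort^\star$. Its string diagrams form the free ssm category $\bC_\Sigma$~\cite{JS}. This means that the objects of $\bC_\Sigma$ are the words in $\sort^\star$, and that any assignment of objects of an ssm category to the sorts, and of arrows of the matching types to the generators, extends to a unique ssm functor on $\bC_\Sigma$.

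\subsection{Finite biproducts}

\begin{definition}\label{def:fb}
A (strict) \emph{fb category} is an ssm category $(\bD,\oplus,0,\sigma^\oplus)$ in which each object $X$ carries a commutative monoid $(\codiag_X\colon X\oplus X\to X,\ \eta_X\colon 0\to X)$ and a cocommutative comonoid $(\diag_X\colon X\to X\oplus X,\ \varepsilon_X\colon X\to 0)$. Every arrow must be a homomorphism for both, and the coherence equations
\[
\codiag_{X\oplus Y}=(X\oplus\sigma^\oplus_{Y,X}\oplus Y);(\codiag_X\oplus\codiag_Y),\qquad
\eta_{X\oplus Y}=\eta_X\oplus\eta_Y,\qquad
\codiag_0=\eta_0=\id_0
\]
and their duals must hold.
\end{definition}

Fox's theorem~\cite{Fox} says that in such a category $0$ is initial and $X_1\oplus\dots\oplus X_n$ is a coproduct, with \emph{injections} $\mu_i=\eta_{X_1}\oplus\dots\oplus X_i\oplus\dots\oplus\eta_{X_n}$. In particular the injections are jointly epic, so sums of arrows, $\codiag$ and $\sigma^\oplus$ are characterised by
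\begin{equation}\label{eq:fox}
\mu_i;(f_1\oplus\dots\oplus f_n)=f_i;\mu_i,\qquad
\mu_k;\codiag=\id,\qquad
\mu_k;\sigma^\oplus=\mu_{3-k}\qquad(k=1,2).
\end{equation}
Dually, $0$ is terminal and $\oplus$ is a product. By the coherence equations, the injection of a summand into an iterated sum is the composite of the two successive injections.

\begin{definition}
A functor $F$ between fb categories is a \emph{$\oplus$-functor} if $F0=0$ and $F(f\oplus g)=Ff\oplus Fg$ for all arrows $f,g$.
\end{definition}

Taking identities for $f$ and $g$ gives $F(X\oplus Y)=FX\oplus FY$. Clearly $\oplus$-functors compose.

\begin{lemma}\label{lem:plus}
Let $\bA$ and $\bD$ be fb categories and let $\bX$ be a category.
\begin{enumerate}
\item Every $\oplus$-functor $\bA\to\bD$ preserves the injections, $\sigma^\oplus$, the monoids and the comonoids.
\item If $F\colon\bA\times\bX\to\bD$ is a functor such that every $F(-,X)$ is a $\oplus$-functor, then $F(f_1\oplus f_2,h)=F(f_1,h)\oplus F(f_2,h)$ for all arrows $f_1,f_2,h$.
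\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor preserves $\eta$ because $0$ is initial. It therefore preserves the injections, and then $\codiag$ and $\sigma^\oplus$ by~\eqref{eq:fox}. The comonoids are dual.

(2) By (1) and~\eqref{eq:fox}, we have
$\mu_k;F(f_1\oplus f_2,h)=F(\mu_k;(f_1\oplus f_2),h)=F(f_k,h);\mu_k$.
\end{proof}

\section{Rig categories}\label{sec:rig}

\begin{definition}\label{def:rig}
A \emph{right strict rig category} is a category with two ssm structures $(\oplus,0,\sigma^\oplus)$ and $(\otimes,1,\sigma)$ and a natural isomorphism $\delta_{X,Y,Z}\colon X(Y\oplus Z)\to XY\oplus XZ$, such that
\begin{gather}
(f\oplus g)\otimes h=(f\otimes h)\oplus(g\otimes h),\qquad 0\otimes h=\id_0=h\otimes 0,\tag{D}\label{ax:D}\\
\sigma_{Y\oplus Z,X};\delta_{X,Y,Z}=\sigma_{Y,X}\oplus\sigma_{Z,X},\tag{R1}\label{ax:R1}\\
\sigma^\oplus_{X,Y}\otimes Z=\sigma^\oplus_{XZ,YZ},\tag{R2}\label{ax:R2}\\
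\delta_{X_1\oplus X_2,Y_1,Y_2}=(\delta_{X_1,Y_1,Y_2}\oplus\delta_{X_2,Y_1,Y_2});(X_1Y_1\oplus\sigma^\oplus_{X_1Y_2,X_2Y_1}\oplus X_2Y_2),\tag{R5}\label{ax:R5}\\
\sigma_{X,0}=\id_0.\tag{R9}\label{ax:R9}
\end{gather}
It is an \emph{fb} rig category if $\oplus$ makes it an fb category. A \emph{strict rig functor} is a functor that is ssm for both structures and preserves $\delta$.
\end{definition}

Condition~\eqref{ax:D} says that the right distributor and the two annihilators are identity natural transformations. The other labels are those of the twelve coherence diagrams listed in~\cite{BDS}. The eight diagrams we have omitted contain only associators, unitors, annihilators and right distributors, so all their edges are identities.

\subsection{Recognising finite biproduct rig categories}

When $\oplus$ is a biproduct, most of Definition~\ref{def:rig} is automatic.

\begin{proposition}\label{prop:recognise}
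Let $\bD$ be an fb category with a second ssm structure $(\otimes,1,\sigma)$. Suppose that, for every object $X$, the functor $-\otimes X$ is a $\oplus$-functor and $X\otimes 0=0$. Then exactly one $\delta$ makes $\bD$ a right strict rig category. If $X\otimes-$ is a $\oplus$-functor, then every $\delta_{X,Y,Z}$ is an identity.
\end{proposition}
\begin{proof}
Conditions \eqref{ax:D}, \eqref{ax:R2} and \eqref{ax:R9} follow from Lemma~\ref{lem:plus} and the fact that $\id_0$ is the only arrow $0\to 0$. Condition~\eqref{ax:R1} is equivalent to
\begin{equation}\label{eq:delta}
\delta_{X,Y_1,Y_2}=\sigma_{X,Y_1\oplus Y_2};(\sigma_{Y_1,X}\oplus\sigma_{Y_2,X}),
\end{equation}
and this formula defines a natural isomorphism. Since $\sigma$ is natural and $\mu_k\otimes X=\mu_k$,
\begin{equation}\label{eq:deltainj}
(X\otimes\mu_k);\delta_{X,Y_1,Y_2}
=\sigma_{X,Y_k};\mu_k;(\sigma_{Y_1,X}\oplus\sigma_{Y_2,X})=\mu_k .
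\end{equation}
If $X\otimes-$ is a $\oplus$-functor, this reads $\mu_k;\delta=\mu_k$, so $\delta=\id$.

For \eqref{ax:R5}, consider the four arrows $\mu_a\otimes\mu_b\colon X_aY_b\to(X_1\oplus X_2)(Y_1\oplus Y_2)$. By~\eqref{eq:deltainj},
\begin{align*}
(\mu_a\otimes\mu_b);\delta&=(\mu_a\otimes Y_b);\mu_b=\mu_a;\mu_b,\\
(\mu_a\otimes\mu_b);(\delta\oplus\delta)&=(X_a\otimes\mu_b);\delta;\mu_a=\mu_b;\mu_a .
\end{align*}
These are the injections of $X_aY_b$ into $\bigoplus_b\bigoplus_aX_aY_b$ and into $\bigoplus_a\bigoplus_bX_aY_b$, respectively. Exchanging the two middle summands turns the second into the first, so the two sides of~\eqref{ax:R5} agree after each $\mu_a\otimes\mu_b$. These four arrows are jointly epic, by the first line and the invertibility of $\delta$.
\end{proof}

\subsection{Sesquistrictness and free generation}

The following notions are those of~\cite{BDS}.

\begin{definition}\label{def:sesqui}
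A \emph{sesquistrict fb rig category} is a functor $H\colon\bM\to\bD$ from a discrete category to a right strict fb rig category, such that $\delta_{HA,X,Y}$ is an identity for all $A$ in $\bM$ and all $X,Y$ in $\bD$. A \emph{sesquistrict rig functor} from $H$ to $H'\colon\bM'\to\bD'$ consists of a functor $\alpha\colon\bM\to\bM'$ and a strict rig functor $\beta\colon\bD\to\bD'$ with $\alpha;H'=H;\beta$.
\end{definition}

\begin{definition}\label{def:free}
An \emph{interpretation} of a monoidal signature $(\sort,\Sigma)$ in $H\colon\bM\to\bD$ assigns an object $\alpha_\sort(A)$ of $\bM$ to each sort $A$, and an arrow
\[
\alpha_\Sigma(s)\colon\textstyle\bigotimes_iH\alpha_\sort(A_i)\to\bigotimes_jH\alpha_\sort(B_j)
\]
of $\bD$ to each generator $s\colon A_1\dots A_n\to B_1\dots B_m$. We say that $H$, with a chosen interpretation, is \emph{freely generated} by $(\sort,\Sigma)$ if, for every interpretation in a sesquistrict fb rig category $H'$, exactly one sesquistrict rig functor $H\to H'$ carries the chosen interpretation to the given one.
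\end{definition}

\section{Tape diagrams}\label{sec:tapes}

Fix a small ssm category $(\bC,\otimes,1,\sigma)$. Its objects $U,V,W$ are called \emph{monomials}. Finite lists of monomials are called \emph{polynomials}. We denote them by $P,Q,R,S$, and write $\oplus$ for concatenation and $0$ for the empty list.

\begin{definition}\label{def:tapes}
The category $\bT$ of \emph{tapes} over $\bC$ is the ssm category $(\bT,\oplus,0,\sigma^\oplus)$ with the following presentation. Its objects are the polynomials. It has a generator $\tape c\colon U\to V$ for each arrow $c\colon U\to V$ of $\bC$, and generators $\codiag_U,\eta_U,\diag_U,\varepsilon_U$ for each monomial $U$. The relations state that:
\begin{enumerate}
\item[(i)] $(\codiag_U,\eta_U,\diag_U,\varepsilon_U)$ is a commutative and cocommutative bialgebra;
\item[(ii)] each $\tape c$ is a homomorphism of monoids and of comonoids;
\item[(iii)] $\tape{\id_U}=\id_U$ and $\tape{c;d}=\tape c;\tape d$.
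\end{enumerate}
For $\bC=\bC_\Sigma$ this is the category $\bT_\Sigma$ of tape diagrams of~\cite{BDS}.
\end{definition}

By (iii), $c\mapsto\tape c$ is a functor $\bC\to\bT$, called \emph{taping}. All extensions and restrictions below are along this functor.

\begin{lemma}\label{lem:free}
$\bT$ is an fb category. Every functor $G$ from $\bC$ to an fb category $\bD$ extends to a unique $\oplus$-functor $\bT\to\bD$.
\end{lemma}
\begin{proof}
The coherence equations of Definition~\ref{def:fb} define a commutative monoid and a cocommutative comonoid on each polynomial. The arrows that are homomorphisms for both include the identities and symmetries, and they are closed under composition and $\oplus$. They include each $\tape c$ by (ii). The arrows $\codiag_U$ and $\eta_U$ are monoid homomorphisms because the monoid is commutative, and comonoid homomorphisms by the bialgebra laws. The case of $\diag_U$ and $\varepsilon_U$ is dual. Thus $\bT$ is an fb category.

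Send $\tape c$ to $Gc$, and the other generators to the corresponding arrows on $GU$. This respects the relations, since in $\bD$ every arrow, including $\codiag$ and $\eta$, is a homomorphism. We obtain an extension, which is unique by Lemma~\ref{lem:plus}(1).
\end{proof}

\subsection{Extending functors of several variables}

The key observation is that Lemma~\ref{lem:free} also holds with parameters.

\begin{lemma}\label{lem:param}
Let $\bD$ be an fb category.
\begin{enumerate}
\item For a small category $\bX$, every functor $\bC\times\bX\to\bD$ has a unique extension $F\colon\bT\times\bX\to\bD$ such that every $F(-,X)$ is a $\oplus$-functor.
\item If $F_0,F_1\colon\bT\to\bD$ are $\oplus$-functors, every natural transformation between their restrictions to $\bC$ extends to a natural transformation $F_0\Rightarrow F_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor category $[\bX,\bD]$ is an fb category under the pointwise structure, because $\sigma^\oplus$, the monoids and the comonoids of $\bD$ are natural. By Lemma~\ref{lem:plus}(2), the condition on $F$ says exactly that its currying $\bT\to[\bX,\bD]$ is a $\oplus$-functor. Apply Lemma~\ref{lem:free}.

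(2) Regard the transformation as a functor $\bC\times\{0\to1\}\to\bD$ and extend it by (1). The two ends of the extension are $F_0$ and $F_1$, by the uniqueness in Lemma~\ref{lem:free}.
\end{proof}

\begin{definition}
A functor $F\colon\bT^n\to\bD$ into an fb category is \emph{lexicographic} if
\[
F(U_1,\dots,U_{k-1},-,P_{k+1},\dots,P_n)
\]
is a $\oplus$-functor for every $1\le k\le n$, all monomials $U_i$ and all polynomials $P_j$.
\end{definition}

\begin{lemma}\label{lem:lex}
Every functor from $\bC^n$ to an fb category $\bD$ has exactly one lexicographic extension $\bT^n\to\bD$.
\end{lemma}
\begin{proof}
Extend one variable at a time, starting from the last:
\[
\bC^n\longrightarrow\bC^{n-1}\times\bT\longrightarrow\cdots\longrightarrow\bC\times\bT^{n-1}\longrightarrow\bT^n .
\]
The $k$-th condition of the definition says that the restriction to $\bC^{k-1}\times\bT^{n-k+1}$ is a $\oplus$-functor in its $k$-th variable. By Lemma~\ref{lem:param}(1), with $\bX=\bC^{k-1}\times\bT^{n-k}$, exactly one extension at that step satisfies it.
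\end{proof}

\subsection{The rig structure of tapes}

\begin{definition}\label{def:tensor}
The functor $\otimes\colon\bT^2\to\bT$ is the lexicographic extension of $(c,d)\mapsto\tape{c\otimes d}$.
\end{definition}

In other words, $\tape c\otimes\tape d=\tape{c\otimes d}$, and $-\otimes Q$ and $U\otimes-$ are $\oplus$-functors for every polynomial $Q$ and every monomial $U$. Let $P=\bigoplus_iU_i$ and $Q=\bigoplus_jV_j$. Then
\begin{equation}\label{eq:inj}
P\otimes Q=\bigoplus_i\bigoplus_jU_iV_j,\qquad\text{with injections }\mu_i\otimes\mu_j .
\end{equation}
Indeed $\mu_i\otimes\mu_j=(U_i\otimes\mu_j);(\mu_i\otimes Q)$, and both factors are injections by Lemma~\ref{lem:plus}(1).

\begin{lemma}\label{lem:monoidal}
$(\bT,\otimes,1)$ is a strict monoidal category.
\end{lemma}
\begin{proof}
The $\oplus$-functors $1\otimes-$ and $-\otimes1$ extend taping, so both are the identity. The functors $(-\otimes-)\otimes-$ and $-\otimes(-\otimes-)$ agree on $\bC^3$. Both are lexicographic, because each of
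\[
\begin{array}{ccc}
(-\otimes Q)\otimes R, &\qquad (U\otimes-)\otimes R,\qquad & (UV)\otimes-,\\[2pt]
-\otimes(Q\otimes R), &\qquad U\otimes(-\otimes R),\qquad & U\otimes(V\otimes-)
\end{array}
\]
is a $\oplus$-functor or a composite of two. They are equal by Lemma~\ref{lem:lex}.
\end{proof}

By~\eqref{eq:inj}, there is a unique arrow $\sigma_{P,Q}\colon P\otimes Q\to Q\otimes P$ such that
\begin{equation}\label{eq:sigma}
(\mu_i\otimes\mu_j);\sigma_{P,Q}=\tape{\sigma_{U_i,V_j}};(\mu_j\otimes\mu_i)\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{lem:symmetric}
$(\bT,\otimes,1,\sigma)$ is an ssm category, and taping is an ssm functor into it.
\end{lemma}
\begin{proof}
On monomials, \eqref{eq:sigma} says $\sigma_{U,V}=\tape{\sigma_{U,V}}$, so taping preserves $\sigma$ as well as $\otimes$ and $1$. Applying~\eqref{eq:sigma} twice gives $\sigma_{P,Q};\sigma_{Q,P}=\id$. It therefore suffices to prove naturality in the first variable.

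Both $-\otimes V_j$ and $V_j\otimes-$ are $\oplus$-functors. By Lemma~\ref{lem:param}(2), the arrows $\tape{\sigma_{U,V_j}}$ extend to a natural transformation $\theta^j$ between them. We have
\[
(P\otimes\mu_j);\sigma_{P,Q}=\theta^j_P;(\mu_j\otimes P),
\]
since precomposing with the injection $\mu_i\otimes V_j$ turns this equation into~\eqref{eq:sigma}. Hence, for any $t\colon P\to P'$,
\begin{align*}
(P\otimes\mu_j);(t\otimes Q);\sigma_{P',Q}
&=(t\otimes V_j);\theta^j_{P'};(\mu_j\otimes P')\\
&=\theta^j_P;(\mu_j\otimes t)
=(P\otimes\mu_j);\sigma_{P,Q};(Q\otimes t).
\end{align*}
The arrows $P\otimes\mu_j$ are jointly epic, because the injections~\eqref{eq:inj} factor through them. So $\sigma$ is natural.

The last two equations of~\eqref{eq:ssm} now compare natural transformations, and they hold on monomials because they hold in $\bC$. By naturality they hold on polynomials after precomposition with each $\mu_i$, respectively each $\mu_i\otimes\mu_j\otimes\mu_k$. These families are jointly epic by~\eqref{eq:inj}.
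\end{proof}

\begin{theorem}\label{thm:rig}
$\bT$ is a right strict fb rig category in which $\delta_{U,Q,R}=\id$ for every monomial $U$. In particular, the inclusion $\sort\to\bT_\Sigma$ is a sesquistrict fb rig category.
\end{theorem}
\begin{proof}
The functors $-\otimes Q$ and $U\otimes-$ are $\oplus$-functors, and $P\otimes0=0$ by~\eqref{eq:inj}. Apply Lemma~\ref{lem:symmetric} and Proposition~\ref{prop:recognise}.
\end{proof}

The next statement is not needed to prove freeness. It ensures that our theorem is about the same structure as the original one.

\begin{proposition}\label{prop:same}
On $\bT_\Sigma$, the operations $\otimes$, $\sigma$ and $\delta$ are those defined in~\cite{BDS}.
\end{proposition}
\begin{proof}
The operations of~\cite{BDS} are determined by recursive clauses, so it is enough to see that ours satisfy them. For $P=\bigoplus_iU_i$, the clauses for $\delta$ and $\sigma$ are $\delta_{0,Q,R}=\sigma_{P,0}=\id_0$, which holds by initiality, and
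\begin{align*}
\delta_{U\oplus P,Q,R}&=(\id\oplus\delta_{P,Q,R});(UQ\oplus\sigma^\oplus_{UR,PQ}\oplus PR),\\
\sigma_{P,V\oplus Q}&=\delta_{P,V,Q};\bigl((\textstyle\bigoplus_i\tape{\sigma_{U_i,V}})\oplus\sigma_{P,Q}\bigr).
\end{align*}
The first is~\eqref{ax:R5} with $\delta_{U,Q,R}=\id$. The second is~\eqref{eq:delta}, since $\sigma_{P,V}=\bigoplus_i\tape{\sigma_{U_i,V}}$ by~\eqref{eq:sigma}.

The tensor of $t_1\colon P_1\to Q_1$ and $t_2\colon P_2\to Q_2$ is defined there as $L_{P_1}(t_2);R_{Q_2}(t_1)$, for whiskerings $L$ and $R$. We must therefore show that $L_S=S\otimes-$ and $R_S=-\otimes S$. For a monomial $U$, the clauses say that $L_U$ and $R_U$ preserve composition and the fb structure, and send $\tape c$ to $\tape{U\otimes c}$ and $\tape{c\otimes U}$. Our functors do so by Definition~\ref{def:tensor} and Lemma~\ref{lem:plus}(1). The remaining clauses, for $t\colon P\to Q$, are $L_0(t)=R_0(t)=\id_0$ and
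\[
L_{W\oplus S}(t)=L_W(t)\oplus L_S(t),\qquad
R_{W\oplus S}(t)=\delta_{P,W,S};(R_W(t)\oplus R_S(t));\delta^{-1}_{Q,W,S}.
\]
For our functors these are~\eqref{ax:D} and the naturality of $\delta$.
\end{proof}

\subsection{Freeness}

\begin{theorem}\label{thm:free}
For every monoidal signature $(\sort,\Sigma)$, the sesquistrict fb rig category $\sort\to\bT_\Sigma$, with the interpretation $A\mapsto A$ and $s\mapsto\tape s$, is freely generated by $(\sort,\Sigma)$.
\end{theorem}
\begin{proof}
Let $(\alpha_\sort,\alpha_\Sigma)$ be an interpretation in a sesquistrict fb rig category $H\colon\bM\to\bD$. Let $G\colon\bC_\Sigma\to(\bD,\otimes,1)$ be the ssm functor with $GA=H\alpha_\sort(A)$ and $Gs=\alpha_\Sigma(s)$. Let $\beta\colon\bT_\Sigma\to\bD$ be the $\oplus$-functor extending $G$.

\emph{Uniqueness.} Suppose that $(\alpha',\beta')$ carries the chosen interpretation to the given one. Then $\alpha'=\alpha_\sort$. The restriction of $\beta'$ to $\bC_\Sigma$ is an ssm functor by Lemma~\ref{lem:symmetric}. It agrees with $G$ on the signature, so it equals $G$. Hence $\beta'=\beta$ by Lemma~\ref{lem:free}.

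\emph{Existence.} We have $\beta A=H\alpha_\sort(A)$ and $\beta\tape s=\alpha_\Sigma(s)$, so it remains to show that $\beta$ is a strict rig functor. It preserves the fb structure by Lemma~\ref{lem:plus}(1), and $\beta1=G1=1$.

In $\bD$, every $-\otimes X$ is a $\oplus$-functor by~\eqref{ax:D}. For a sort $A$, so is $\beta A\otimes-$, because $\beta A\otimes0=0$ and the natural transformation $\delta_{\beta A,-,-}$ is the identity. For a monomial $U=A_1\dots A_n$, so is $\beta U\otimes-$, being the composite of the functors $\beta A_i\otimes-$. Consequently
\[
\beta(-)\otimes\beta(-)\qquad\text{and}\qquad\beta(-\otimes-)
\]
are both lexicographic. They agree on $\bC_\Sigma^2$ because $G$ is monoidal, so they are equal by Lemma~\ref{lem:lex}. Thus $\beta$ preserves $\otimes$.

Now apply $\beta$ to~\eqref{eq:sigma}. Since $G$ preserves symmetries and $\sigma$ is natural in $\bD$,
\[
\beta(\mu_i\otimes\mu_j);\beta\sigma_{P,Q}
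=\sigma_{\beta U_i,\beta V_j};(\beta\mu_j\otimes\beta\mu_i)
=\beta(\mu_i\otimes\mu_j);\sigma_{\beta P,\beta Q}.
\]
The arrows $\beta(\mu_i\otimes\mu_j)$ are the injections of a coproduct, by~\eqref{eq:inj} and Lemma~\ref{lem:plus}(1). So $\beta$ preserves $\sigma$. Finally it preserves $\delta$, since~\eqref{eq:delta} holds in every right strict rig category.
\end{proof}

\begin{remark}
The whiskering laws (W1)--(W17), some of which are used again later in~\cite{BDS}, now follow from the construction. The first fifteen are instances of the ssm axioms for $\otimes$, of~\eqref{ax:D}, of the naturality of $\delta$, and of Lemma~\ref{lem:plus}(1) for $-\otimes S$. The last two are
\[
\delta_{P,Q,R}\otimes S=\delta_{P,QS,RS},\qquad
(S\otimes\delta_{P,Q,R});\delta_{S,PQ,PR}=\delta_{SP,Q,R}.
\]
They hold because their left-hand sides satisfy~\eqref{eq:deltainj}, which characterises $\delta$.
\end{remark}

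\section{Conclusion}\label{sec:conclusion}

\paragraph{Related work.}
Tapes, sesquistrictness, Lemma~\ref{lem:free} and the statements of Theorems~\ref{thm:rig} and~\ref{thm:free} are due to Bonchi, Di Giorgio and Santamaria~\cite{BDS}. So is the definition of $\beta$ by two successive extensions. What we have replaced is the proof that tapes form a rig category and that $\beta$ preserves this structure. Tapes have since been applied to program logics~\cite{BDD} and extended to monoidal monads~\cite{BCDD}. The recent work on stochastic matrices~\cite{BC} takes the rig structure of its tapes from~\cite{BCDD}.

Our techniques have well-known precedents. Extending a map on generators first in one variable and then in the other is the construction behind Kock's commutative monads~\cite{Kock}. Its two-dimensional form underlies the pseudo-commutative monads of Hyland and Power~\cite{HP}, and Bourke~\cite{Bourke} studies multilinear maps that are strict in a chosen variable. Right strict rig categories are May's bipermutative categories~\cite{May}. Elmendorf and Mandell~\cite{EM} make the free permutative category on a permutative category bipermutative by choosing an order, such as the lexicographic one, on products of finite sets. This is the closest analogue of Theorem~\ref{thm:rig} outside the literature on tapes that we know of. Proposition~\ref{prop:recognise} is a strict form of the fact that distributive symmetric monoidal categories are rig categories, for which see~\cite{JY}. None of these results is assumed above.

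One could also approach the theorem through matrices. Tapes are matrices of multisets of string diagrams, and $\otimes$ is their Kronecker product; in~\cite{BDS} the latter fact is derived after the rig structure of tapes. Starting from matrices would require constructing that category, identifying it with $\bT_\Sigma$, and verifying the laws of the Kronecker product and its preservation by $\beta$. Lemma~\ref{lem:lex} avoids these steps, and our proof never adds two parallel arrows.

\paragraph{Conclusion and future work.}
The proof explains the role of sesquistrictness: it is the condition that makes $\beta(-)\otimes\beta(-)$ lexicographic. The comonoids are merely carried along. Deleting them throughout proves the variant for finite coproducts mentioned in~\cite{BDS}. It would be interesting to adapt the method to tapes with a trace on $\oplus$. A pointwise trace of natural transformations need not be natural, so Lemma~\ref{lem:param} would require a uniformity condition on the trace.

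\end{document}
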